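\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,times}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem*{urn}{Urn}

\def\P{{\mathbb{P}}}
\def\E{{\mathbb{E}}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\cG{\mathcal{G}}
\newcommand\ii{\mathrm{i}}
\newcommand{\dto}{\xrightarrow{(d)}}

\title[Stirling permutations and an urn with delayed colouring]
{Generalized Stirling permutations, independent summands and an urn with
delayed colouring}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Janson, Kuba and Panholzer \cite{JKP} proved that the numbers of
$j$-ascents, $j$-descents and $j$-plateaux in a random $k$-Stirling
permutation are jointly asymptotically normal, extending results of B\'ona
\cite{Bona} and Janson \cite{Jan2008}. They deduced this from a general limit
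theorem for P\'olya urns. We give a short elementary proof, which also covers
their urn with any number of colours and any initial composition. The balls
are coloured only after the draws have been made. The composition of the urn
is then a sum of conditionally independent bounded vectors, and its
conditional covariance is governed by a single count of pairs. No limit
theorem for urns, martingales or branching processes is used.
\end{abstract}

\maketitle

\section{Introduction}

A Stirling permutation, in the sense of Gessel and Stanley \cite{GS}, is a
word containing each of the labels $1,\dots,n$ twice, in which no label has a
smaller one between its two copies. B\'ona \cite{Bona} proved a central limit
theorem for the number of ascents, descents or plateaux in a random such
word, and Janson \cite{Jan2008} found the joint limit law of the three
numbers.

Janson, Kuba and Panholzer \cite{JKP} allowed $k$ copies of each label and
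refined the three parameters by recording which copy is involved. Their joint
normal law \cite[Theorem 11]{JKP} covers all these parameters, together with
the corresponding ones in $(k+1)$-ary increasing trees. It comes from a limit
theorem \cite[Theorem 10]{JKP} for an urn in which one ball is removed, and
one ball of every colour is added, at each step. That theorem is in turn
derived from the general theory in \cite{Jan2004}, which rests on an embedding
in a multitype branching process; the covariances are found from a matrix
integral.

There are other ways to such results. One may apply a martingale central limit
theorem to a suitably rescaled urn, see Smythe \cite{Smythe} and, for
descents, \"Ozdemir \cite{Ozdemir}. The method of moments has been used for
two colours by Freedman \cite{Freedman} and Garet \cite{Garet}. One may also
combine the stability of multivariate Eulerian polynomials, studied by Haglund
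and Visontai \cite{HV}, with the central limit theorem of Ghosh, Liggett and
Pemantle \cite{GLP} and a separate calculation of covariances. Several proofs
for ordinary permutations ($k=1$) are surveyed in \cite{CD}.

The aim of this note is to prove both theorems of \cite{JKP} just mentioned,
in full, directly from independence. The draws pay no attention to colours, so
we may make the draws first and colour afterwards. Given the draws, the
contributions of the balls added at different steps are independent. Their
total variance depends, up to a bounded error, only on the number of surviving
pairs of balls that were added together, and a one-step estimate shows that
this number is concentrated. There are no eigenvectors, normalizing products
or recurrences to solve. The only limit theorem needed is L\'evy's continuity
theorem: if characteristic functions on $\mathbb{R}^q$ converge pointwise to a
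characteristic function, then the distributions converge.

The symmetry behind the argument is known. For binary trees it goes back to
Foata and Strehl \cite{FS}, and Chen, Fu and Yan \cite{CFY} used a related
action on the trees of generalized Stirling permutations. Closest to our
Lemma~\ref{Lcolour} are the $e$-positivity theorems of Chen and Fu \cite{CF}
for $k=2$ and of Ma, Ma, Yeh and Yeh \cite{MMYY} for general $k$; the lemma is
a probabilistic form of them, see Remark~\ref{Repos}. Conditioning on a random
tree to obtain independent summands is also an established device for
reinforced random walks, see K\"ursten \cite{Kursten} and Hu and Dong
\cite{HD}. Our contribution is the observation that this symmetry and one
count of pairs suffice for the joint normal law. We have not found this
argument in the literature.

Sections~\ref{Sprel} and \ref{Strees} contain the definitions and the known
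passage from permutations to trees, with a proof. The new argument is in
Section~\ref{Sdist}. The results of \cite{JKP} on blocks and on other tree
families are separate from the normal law and are not treated here.

We fix $k\ge1$, and limits are taken as $n\to\infty$. The constants in
$O(\cdot)$ are non-random; they may depend on the fixed parameters, but not on
$n$ or on a summation index.

\section{Preliminaries}\label{Sprel}

\subsection{$k$-Stirling permutations}
A \emph{$k$-Stirling permutation} of order $n$ is a word $a_1\dotsm a_{kn}$
with $k$ copies of each of $1,\dots,n$, such that no letter lying between two
copies of a label $v$ is smaller than $v$. Put $a_0=a_{kn+1}=0$. The word has
$kn+1$ \emph{gaps} $(i,i+1)$, $0\le i\le kn$. Such a gap is an \emph{ascent}
if $a_i<a_{i+1}$, a \emph{descent} if $a_i>a_{i+1}$, and a \emph{plateau} if
$a_i=a_{i+1}$.

Following \cite{JKP}, we refine this for the inner gaps, $1\le i<kn$. An
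ascent is a \emph{$j$-ascent}, and a plateau is a \emph{$j$-plateau}, when
$a_i$ is the $j$th copy of its label, counted from the left. A descent is a
\emph{$j$-descent} when $a_{i+1}$ is the $j$th copy of its label.

For a uniformly random $k$-Stirling permutation of order $n$, we write $X_n$,
$Y_n$, $Z_n$ for the numbers of ascents, descents and plateaux, and $X_{n,j}$,
$Y_{n,j}$, $Z_{n,j}$ for the numbers of $j$-ascents, $j$-descents and
$j$-plateaux.

\subsection{$(k+1)$-ary increasing trees}
In a \emph{$(k+1)$-ary increasing tree} of order $n$, each of the nodes
$1,\dots,n$ has $k+1$ \emph{slots}, numbered $1,\dots,k+1$. Node $1$ is the
root, every other node occupies a slot of a smaller node, and no slot holds
more than one node. The unoccupied slots, of which there are $kn+1$, are
called \emph{free}; they are the exterior nodes of \cite{JKP}.

For a uniformly random tree of order $n$, let $D_{n,j}$ and $L_{n,j}$ count
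the occupied and the free slots with number $j$, respectively. Thus
\begin{equation}\label{dl}
D_{n,j}=n-L_{n,j},\qquad 1\le j\le k+1.
\end{equation}
Every tree of order $n+1$ arises exactly once by putting node $n+1$ into a
free slot of a tree of order $n$. Hence the uniformly random tree can be grown
by choosing a free slot uniformly at each step.

\section{Coding increasing trees by $k$-Stirling permutations}\label{Strees}

For a node $v$ of a tree, define recursively the word
\begin{equation}\label{code}
w(v)=w_1\,v\,w_2\,v\dotsm v\,w_{k+1},
\end{equation}
where $w_j=w(u)$ if slot $j$ of $v$ holds the node $u$, and $w_j$ is empty if
that slot is free. The \emph{code} of the tree is $w(1)$. The bijection in the
next theorem is due to Gessel, see Park \cite{Park}, and the formulas are from
\cite[Theorem 2]{JKP}.

\begin{theorem}\label{Tcode}
The code is a bijection from the $(k+1)$-ary increasing trees of order $n$ to
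the $k$-Stirling permutations of order $n$. Under this bijection,
\begin{gather}
X_{n,j}=D_{n,j+1},\qquad Y_{n,j}=D_{n,j},\qquad 1\le j\le k,\label{xy}\\
Z_{n,j}=L_{n,j+1},\qquad 1\le j\le k-1,\label{z}\\
X_n=L_{n,1},\qquad Y_n=L_{n,k+1},\qquad Z_n=\sum_{j=2}^kL_{n,j}.\label{xyz}
\end{gather}
\end{theorem}

\begin{proof}
Write a star for each empty $w_j$ in \eqref{code}. By induction, stars and
letters alternate, with a star at each end. So the free slots correspond to
the gaps of the code, and putting $n+1$ into a free slot inserts $k$ copies of
$n+1$ into the corresponding gap. The copies of the largest label in a
$k$-Stirling permutation are adjacent, so these insertions produce each
$k$-Stirling permutation of order $n+1$ exactly once from those of order $n$.
The bijection follows by induction on $n$.

In \eqref{code}, the letters of $w_1,\dots,w_{k+1}$ are larger than $v$. The
two letters adjacent to $w(v)$ in $0\,w(1)\,0$ are ancestors of $v$ or $0$, so
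they are smaller than $v$. Hence the $j$th copy of $v$ is followed by a larger
letter exactly when slot $j+1$ of $v$ is occupied, and preceded by a larger
letter exactly when slot $j$ is occupied. This is \eqref{xy}. Likewise, the
gap corresponding to a free slot with number $j$ is an ascent for $j=1$, a
$(j-1)$-plateau for $2\le j\le k$, and a descent for $j=k+1$. This gives
\eqref{z} and \eqref{xyz}.
\end{proof}

\begin{example}
Let $k=2$. Put the nodes $2$ and $3$ into slots $2$ and $3$ of the root, and
node $4$ into slot $1$ of node $2$. The code is $14422133$. There are three
free slots with each number, matching the three ascents, three plateaux and
three descents.
\end{example}

\section{The joint distribution of ascents, descents and plateaux}
\label{Sdist}

\subsection{An urn model with delayed colouring}

\begin{urn}
There are $q\ge2$ colours, and initially there are $b_0\ge1$ balls with
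arbitrary fixed colours. A step consists of removing a uniformly chosen ball
and then adding $q$ balls, one of every colour. After $n$ steps the urn holds
$b_n=b_0+(q-1)n$ balls, of which $N_{n,j}$ have colour $j$.
\end{urn}

The free slots of the growing tree behave in this way, with the number of a
slot as its colour. More precisely, take $q=k+1$ and $b_0=1$, the initial ball
standing for the place of the root. Then $(N_{n,j})_j$ has the distribution of
$(L_{n,j})_j$ for every $n\ge1$.

We construct the urn in two stages. First, run it without colouring the new
balls. The $q$ balls added at step $v$ form \emph{batch} $v$ and are numbered
$1,\dots,q$; the initial balls belong to no batch. Let $\cG$ be the
$\sigma$-field generated by these draws. Second, take independent uniform
permutations $\pi_1,\pi_2,\dots$ of $\{1,\dots,q\}$, independent of $\cG$, and
give ball $i$ of batch $v$ the colour $\pi_v(i)$.

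For $v\le n$, let $A_v$ be the set of colours of the balls from batch $v$ that
are in the urn after $n$ steps, and let $r_v=|A_v|$. We omit $n$ from this
notation. Note that $r_v$ is determined by the first $n$ draws.

\begin{lemma}\label{Lcolour}
This construction yields the urn above. Given $\cG$, the sets $A_1,\dots,A_n$
are independent, and $A_v$ is uniform among the subsets of $\{1,\dots,q\}$ of
size $r_v$.
\end{lemma}

\begin{proof}
If the permutations are fixed, each step removes a uniformly chosen ball and
adds one of every colour. If the draws are fixed, $A_v$ is the image under
$\pi_v$ of a fixed set of size $r_v$.
\end{proof}

\subsection{Pairs from the same batch}
Let $R_n=\sum_{v=1}^nr_v(r_v-1)$ be the number of ordered pairs of distinct
balls, present after $n$ steps, that belong to a common batch. Put
\begin{equation}\label{U}
U_n=\frac{R_n}{q(q-1)}-\frac{b_n}{q+1}.
\end{equation}

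\begin{lemma}\label{Lpairs}
For all $n\ge0$, we have $\E U_n^2\le U_0^2+n$.
\end{lemma}

\begin{proof}
Step $n+1$ creates $q(q-1)$ pairs and destroys some number $d$ of pairs, with
$0\le d\le2(q-1)$. Therefore
\begin{equation*}
\Delta:=U_{n+1}-U_n=\frac2{q+1}-\frac{d}{q(q-1)},\qquad |\Delta|\le1.
\end{equation*}
Given the first $n$ draws, each of the $R_n$ pairs is destroyed with
probability $2/b_n$. So $d$ has conditional mean $2R_n/b_n$, and $\Delta$ has
conditional mean $-2U_n/b_n$. Hence $\E(U_n\Delta)\le0$, and
$\E U_{n+1}^2\le\E U_n^2+1$.
\end{proof}

\subsection{Asymptotic normality}
We first treat the urn. The following is \cite[Theorem 10]{JKP}.

\begin{theorem}\label{Turn}
For every $q\ge2$ and every initial composition,
\begin{equation*}
\frac1{\sqrt n}\Bigl(N_{n,j}-\frac{q-1}{q}\,n\Bigr)_{j=1}^q
\dto(\zeta_j)_{j=1}^q,
\end{equation*}
where the limit is a centred normal vector with
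\begin{equation}\label{cov}
\Cov(\zeta_i,\zeta_j)=\frac{q-1}{q(q+1)}\Bigl(\delta_{i,j}-\frac1q\Bigr).
\end{equation}
\end{theorem}

\begin{proof}
Fix $u\in\mathbb{R}^q$ and put $t_j=u_j-\frac1q\sum_iu_i$. Then
$\sum_jt_j=0$, and the quadratic form of the matrix \eqref{cov} at $u$ equals
$\sigma^2:=\frac{q-1}{q(q+1)}|t|^2$, where $|t|^2=\sum_jt_j^2$. The urn holds
$(q-1)n+b_0$ balls, of which at most $b_0$ are initial ones, so
\begin{equation*}
\sum_{j=1}^qu_j\Bigl(N_{n,j}-\frac{q-1}q\,n\Bigr)=T_n+O(1),
\quad\text{where}\quad
T_n=\sum_{v=1}^ns_v,\quad s_v=\sum_{j\in A_v}t_j.
\end{equation*}
By the continuity theorem, it suffices to show that
$\E e^{\ii T_n/\sqrt n}\to e^{-\sigma^2/2}$.

Condition on $\cG$. By Lemma~\ref{Lcolour}, the bounded variables $s_v$ are
independent. A given colour lies in $A_v$ with probability $r_v/q$, and two
given colours both do so with probability $r_v(r_v-1)/(q(q-1))$. Since
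$\sum_jt_j=0$ and $\sum_{i\ne j}t_it_j=-|t|^2$, the variable $s_v$ has
conditional mean $0$ and conditional variance
\begin{equation*}
\sigma_v^2=|t|^2\Bigl(\frac{r_v}{q}-\frac{r_v(r_v-1)}{q(q-1)}\Bigr).
\end{equation*}
Using $\sum_vr_v=b_n+O(1)$ and \eqref{U}, we obtain
\begin{equation}\label{V}
V_n:=\frac1n\sum_{v=1}^n\sigma_v^2
=\frac{|t|^2}{n}\Bigl(\frac{b_n}q-\frac{b_n}{q+1}-U_n+O(1)\Bigr)
=\sigma^2-\frac{|t|^2U_n}{n}+O\Bigl(\frac1n\Bigr).
\end{equation}
Thus $V_n\to\sigma^2$ in probability, by Lemma~\ref{Lpairs}.

Taylor's formula gives
$\E(e^{\ii s_v/\sqrt n}\mid\cG)=e^{-\sigma_v^2/(2n)}+O(n^{-3/2})$. We multiply
over $v$, using $|\prod x_v-\prod y_v|\le\sum|x_v-y_v|$ for complex numbers of
modulus at most $1$, and find
\begin{equation*}
\E\bigl(e^{\ii T_n/\sqrt n}\mid\cG\bigr)=e^{-V_n/2}+O(n^{-1/2}).
\end{equation*}
Taking expectations completes the proof, by bounded convergence.
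\end{proof}

We can now read off the joint normal law, \cite[Theorem 11]{JKP}.

\begin{theorem}\label{Tnormal}
Let $k\ge1$, and let $(\zeta_1,\dots,\zeta_{k+1})$ be a centred normal vector
with
\begin{equation*}
\Cov(\zeta_i,\zeta_j)=\frac{k\bigl((k+1)\delta_{i,j}-1\bigr)}{(k+1)^2(k+2)}.
\end{equation*}
With trees and permutations identified as in Theorem~\ref{Tcode}, all the
following limits hold jointly:
\begin{align*}
\frac{L_{n,j}-\frac{k}{k+1}n}{\sqrt n}&\dto\zeta_j,&
\frac{D_{n,j}-\frac{1}{k+1}n}{\sqrt n}&\dto-\zeta_j,&&1\le j\le k+1,\\
\frac{X_{n,j}-\frac{1}{k+1}n}{\sqrt n}&\dto-\zeta_{j+1},&
\frac{Y_{n,j}-\frac{1}{k+1}n}{\sqrt n}&\dto-\zeta_j,&&1\le j\le k,\\
\frac{Z_{n,j}-\frac{k}{k+1}n}{\sqrt n}&\dto\zeta_{j+1},&&&&1\le j\le k-1,\\
\frac{X_{n}-\frac{k}{k+1}n}{\sqrt n}&\dto\zeta_1,&
\frac{Y_{n}-\frac{k}{k+1}n}{\sqrt n}&\dto\zeta_{k+1},
\end{align*}
and
\begin{equation*}
\frac{Z_{n}-\frac{k(k-1)}{k+1}n}{\sqrt n}\dto
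\sum_{j=2}^k\zeta_j=-\zeta_1-\zeta_{k+1}.
\end{equation*}
\end{theorem}

\begin{proof}
Theorem~\ref{Turn} with $q=k+1$ and $b_0=1$ gives the joint limit of the
$L_{n,j}$. By \eqref{dl} and \eqref{xy}--\eqref{xyz}, the other normalized
variables are fixed linear combinations of the normalized $L_{n,j}$. Finally,
$\sum_{j=1}^{k+1}\zeta_j=0$, since this sum has mean and variance $0$.
\end{proof}

\begin{remark}\label{Repos}
Let $e_r$ denote the $r$th elementary symmetric polynomial in
$x_1,\dots,x_{k+1}$. With $q=k+1$ and $b_0=1$, Lemma~\ref{Lcolour} gives
\begin{equation*}
\E\prod_{j=1}^{k+1}x_j^{L_{n,j}}
=\E\prod_{v=1}^n\frac{e_{r_v}}{\binom{k+1}{r_v}},\qquad n\ge1.
\end{equation*}
The right side is a non-negative combination of products of the $e_r$, which
is the $e$-positivity proved in \cite{CF} and \cite{MMYY}. The exchangeability
of $(L_{n,j})_j$, and hence the exact means $\E L_{n,j}=\frac{kn+1}{k+1}$, can
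also be seen from this formula.
\end{remark}

\begin{remark}
It is noted in \cite{JKP} that the urn theorem extends to the case where each
step adds $m_i\ge1$ balls of colour $i$, with $q:=\sum_im_i\ge2$. This needs
no new calculation. Split colour $i$ into $m_i$ shades, apply
Theorem~\ref{Turn} to the $q$ shades, and add. The number of balls of colour
$i$ is centred by $\frac{q-1}{q}m_in$, and the limiting covariances are
$\frac{q-1}{q+1}\bigl(\frac{m_i}{q}\delta_{i,j}-\frac{m_im_j}{q^2}\bigr)$.
\end{remark}

\begin{remark}
The proof also gives a rate of convergence. Let $t\in\mathbb{R}^{k+1}$ be
non-zero with $\sum_jt_j=0$, put $\sigma^2=\frac{k|t|^2}{(k+1)(k+2)}$, and let
$\Phi$ be the standard normal distribution function. Then
\begin{equation}\label{be}
\sup_x\Bigl|\P\Bigl(\sum_{j}t_jL_{n,j}\le x\sigma\sqrt n\Bigr)-\Phi(x)\Bigr|
=O(n^{-1/2}).
\end{equation}
For this we use the Berry--Esseen theorem \cite[Section XVI.5]{Feller}: if
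$s_1,\dots,s_n$ are independent and centred, with total variance $B^2>0$, then
the distribution function of $B^{-1}\sum_vs_v$ differs from $\Phi$ by at most
$6B^{-3}\sum_v\E|s_v|^3$.

Here $b_0=1$, so the sum in \eqref{be} is exactly $T_n$. By \eqref{V} and
Lemma~\ref{Lpairs}, $\E(V_n-\sigma^2)^2=O(1/n)$, so the event
$V_n\ge\sigma^2/2$ fails with probability $O(1/n)$. On this event, uniformly
in $x$,
\begin{align*}
\P(T_n\le x\sigma\sqrt n\mid\cG)
&=\Phi\bigl(x\sigma/\sqrt{V_n}\bigr)+O(n^{-1/2})\\
&=\Phi(x)+O\bigl(|V_n-\sigma^2|+n^{-1/2}\bigr),
\end{align*}
where the second step uses that $y\Phi'(y)$ is bounded. Taking expectations
gives \eqref{be}. For a martingale approach to such bounds for descents, see
\cite{Ozdemir}.
\end{remark}

\end{document}
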